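\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Singular Abreu type equations beyond dimension two]{Singular Abreu type equations: solvability in dimensions three and four and nonexistence in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the second boundary value problem for the singular fourth order equations that arise when the convexity constraint in a variational problem is replaced by the barrier $-\int(\det D^2u)^\theta/\theta$, $0\le\theta<1/n$, with the logarithm for $\theta=0$. Solvability was known for $n=2$ and for $\theta=0$. We prove it for the whole range of $\theta$ in dimensions three and four, and for explicit intervals of $\theta$ up to dimension ten. In these cases the solutions approximate constrained minimizers for every smooth convex Lagrangian. In high dimensions we show that solvability fails for every $\theta\in(0,1/n)$, with Lagrangians of finite smoothness.
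\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the dimensions in which a family of fourth order equations of Abreu type, used to approximate convex variational problems, has regular solutions. The main results are Theorems \ref{T1}, \ref{T2} and \ref{T3}.

Let $\Omega_0\subset\subset\Omega$ be smooth, bounded, convex domains in $\R^n$, $n\ge2$, with $\Omega$ uniformly convex. Given a convex function $\varphi$ and a Lagrangian $F(x,z,p)$ that is convex in $(z,p)$, consider the problem
\begin{equation}\label{min}
\inf_{u\in\bar S[\varphi,\Omega_0]}J(u),\qquad J(u)=\int_{\Omega_0}F(x,u,Du)\,dx,
\end{equation}
where $\bar S[\varphi,\Omega_0]$ is the set of convex functions on $\Omega$ that equal $\varphi$ on $\Omega\setminus\Omega_0$. The Rochet--Chon\'e model \cite{RC} of the monopolist's problem leads to Lagrangians of this kind.

\subsection{The approximating equations}
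Let $0\le\theta<1/n$. Put $G(d)=(d^\theta-1)/\theta$, with $G(d)=\log d$ when $\theta=0$. Penalizing the constraint by $-\e\int_\Omega G(\det D^2u)$ leads to the following problem for a uniformly convex function $u$:
\begin{equation}\label{SBV}
\left\{\begin{alignedat}{2}
\e\,U^{ij}w_{ij}&=\cF[u]\,\chi_{\Omega_0}+\delta^{-1}(u-\varphi)\,\chi_{\Omega\setminus\Omega_0}&\quad&\text{in }\Omega,\\
w&=(\det D^2u)^{\theta-1}&&\text{in }\Omega,\\
u&=\varphi,\quad w=\psi&&\text{on }\p\Omega.
\end{alignedat}\right.
\end{equation}
Here $\e,\delta>0$, $(U^{ij})$ is the cofactor matrix of $D^2u$, and
$$\cF[u]=F_z(x,u,Du)-\Div\big(F_p(x,u,Du)\big).$$
The left hand side is Abreu's operator \cite{Ab} when $\theta=0$ and the affine mean curvature operator \cite{TW00} when $\theta=1/(n+2)$. The equation is called singular because $\cF[u]$ contains $D^2u$.

Carlier and Radice \cite{CR} introduced the scheme for $F$ independent of $p$. Le \cite[Theorems 2.1 and 2.3]{Le20} proved solvability and convergence for $n=2$ and all $0\le\theta<1/2$, for Lagrangians of quadratic growth satisfying certain size conditions. He asked for higher dimensional versions \cite[Remark 2.9]{Le20}.

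\subsection{Earlier results in higher dimensions}
The planar theory was extended in \cite{LePRS,LZ}, and \cite{LeJAM} treats higher dimensions under smallness or radial symmetry. For $\theta=0$ the dimension is no longer an obstacle. Kim, Le, Wang and Zhou \cite{KLWZ} solved $U^{ij}w_{ij}=-\Div(DF(Du))$ for all $n$, and Le \cite{Le23} proved the approximation theorem for all $n$ under quadratic growth. Kim \cite{Kim} removed the growth condition by replacing the quadratic penalty with one adapted to $F$. H\"older estimates for linearized Monge--Amp\`ere equations with singular right hand sides, and applications to Abreu type equations, are developed in \cite{CWZ,GL,CGLWZ}. These estimates take two-sided bounds on $\det D^2u$ as a hypothesis.

To our knowledge, when $\theta>0$ and $n\ge3$, no lower bound for $\det D^2u$ was known without smallness or symmetry. For $n=2$ it comes from the identity $\tr U=\Delta u$. For $\theta=0$ it comes from a maximum principle for $\log\det D^2u$. For $\theta>0$ the same maximum principle bounds $(\det D^2u)^\theta$ from below by a constant that may be negative.

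\smallskip\noindent{\bf Question.} Is \eqref{SBV} solvable for all $n$ and all $0\le\theta<1/n$?

\smallskip
We show that the answer is yes for $n\le4$ and no for large $n$.

\subsection{The lower bound for the determinant}
Our proof works on the set where $\det D^2u$ is within a fixed factor of its minimum. A barrier shows that this set lies well inside sections of $u$ (Lemma \ref{depth}). On such sections we prove a weighted integral estimate of Pogorelov type (Lemma \ref{Pog}). It uses only the upper bound on the right hand side of the equation, and it is the source of the restriction on the dimension. The integration by parts of a second derivative of $\log\det D^2u$ in this step is borrowed from Chen and Cheng \cite{CC}. A Sobolev inequality on the same set (Lemma \ref{Sob}) then allows a De Giorgi iteration. In contrast with the Monge--Amp\`ere Sobolev inequality of Tian and Wang \cite{TiW}, it needs no doubling condition.

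The counterexample is modelled on the nonsmooth affine maximal graph $\sqrt{x_1^2+|x'|^9}$ in dimension ten of Trudinger and Wang \cite{TW00}. A dimension threshold for the affine Bernstein problem is announced in \cite{OA}; we do not use those results.

\smallskip\noindent{\bf Notation.} Repeated indices are summed, and $(u^{ij})=(D^2u)^{-1}$. The outer unit normals of $\Omega$ and $\Omega_0$ are $\nu$ and $\nu_0$. We fix a smooth function $\rho$ on $\ov\Omega$ with $D^2\rho\ge I_n$ and $\rho=0$ on $\p\Omega$. A \emph{solution} is always a uniformly convex function in $W^{4,q}(\Omega)$ for some $q>n$.

Section \ref{S2} states the results and Section \ref{S3} collects tools. The a priori estimates are in Section \ref{S4}, and Section \ref{S5} proves the three theorems.

\section{Statements of the main results}\label{S2}
Throughout, $\varphi\in C^{3,1}(\ov\Omega)$, $\psi\in C^{1,1}(\ov\Omega)$ and $\inf_{\p\Omega}\psi>0$. We call $(n,\theta)$ \emph{admissible} if $\theta=0$, or if $2\le n\le4$ and $0<\theta<1/n$, or if $5\le n\le10$ and $0<\theta\le\theta_n$, where
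$$\theta_5=0.19,\quad\theta_6=0.14,\quad\theta_7=0.1,\quad\theta_8=0.06,\quad\theta_9=0.03,\quad\theta_{10}=0.005.$$
In particular, the affine exponent $1/(n+2)$ is admissible for $n\le6$.

\begin{thm}[Solvability]\label{T1}
Let $(n,\theta)$ be admissible and let $F$ be smooth and convex in $(z,p)$. Assume that, for some $0\le\kappa<n-1$,
\begin{equation}\label{growth}
|F_p(x,z,p)|\le C(1+|z|+|p|)^\kappa\quad\text{for }x\in\p\Omega_0.
\end{equation}
Then for all $\e,\delta>0$ the problem \eqref{SBV} has a solution, which belongs to $W^{4,q}(\Omega)$ for all $q<\infty$. It is unique if $F_p=0$ for $x\in\p\Omega_0$.
\end{thm}

The hypotheses (2.3)--(2.5) of \cite{Le20} imply \eqref{growth} with $\kappa=1$. Hence \cite[Theorem 2.1]{Le20} holds in dimensions three and four for all $0\le\theta<1/n$, and without its size conditions.

\begin{thm}[Convergence]\label{T2}
Let $(n,\theta)$ be admissible, let $\varphi$ be convex, and let $F$ be smooth and convex in $(z,p)$. Take $\delta=\e$ in \eqref{SBV}.
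\begin{enumerate}
\item[(i)] There are $\e_0,R_0>0$ such that for $0<\e<\e_0$ there is a solution $u_\e$ with $|u_\e|\le R_0$. If \eqref{growth} holds with $\kappa=1$, then, for $\e_0$ small enough, every solution obeys this bound.
\item[(ii)] Every uniformly bounded sequence of solutions with $\e\to0$ has a subsequence that converges locally uniformly in $\Omega$ to a minimizer of \eqref{min}. If the minimizer is unique, the whole sequence converges.
\end{enumerate}
\end{thm}

No growth condition on $F$ and no uniform convexity of $F$ or $\varphi$ is needed for existence and convergence in Theorem \ref{T2}. For $\theta=0$ this was obtained in \cite{Kim} with a modified scheme. Here the scheme is the original one.

\begin{thm}[Nonexistence in high dimensions]\label{T3}
For each integer $N\ge4$ there is $n_N$ with the following property. Let $n\ge n_N$, let $0<\theta<1/n$, and let $k$ be an integer with $0\le k<Nn\theta$. Take $\Omega_0=B_2$ and $\Omega=B_3$. Then there are a uniformly convex quadratic polynomial $\varphi$, a constant $\psi>0$, and a Lagrangian $F=g(x)z+F^1(x,p)$ such that:
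\begin{enumerate}
\item[(i)] $F^1$ is convex in $p$, and $F=0$ for $x\notin B_1$;
\item[(ii)] $F^1$ is of class $C^k$, and $g$, $F^1_{p_i}$, $F^1_{p_ip_j}$, $F^1_{p_ix_i}$ are bounded and of class $C^k$;
\item[(iii)] for $\e=1$ and every $\delta>0$, the problem \eqref{SBV} has no solution.
\end{enumerate}
\end{thm}

These Lagrangians satisfy the structural conditions of \cite[Theorem 2.1(ii)]{Le20}. The proof of Theorem \ref{T1} applies to Lagrangians of the form we construct, so their limited smoothness does not by itself prevent solvability. Within this class, $\theta=0$ is therefore the only exponent in $[0,1/n)$ that always works when $n\ge n_4$. For $\theta=1/(n+2)$, any finite $k$ is allowed once $n$ is large.

\begin{rem}
We do not obtain a $C^\infty$ counterexample, and we do not compute $n_N$. The cases $5\le n\le10$ with $\theta>\theta_n$, and $11\le n<n_4$ with $\theta>0$, remain open. Theorem \ref{T3} concerns a fixed $\e$ and says nothing about the limit $\e\to0$.
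\end{rem}

\section{Tools used in the proofs of the main theorems}\label{S3}
Besides the Aleksandrov--Bakelman--Pucci (ABP) maximum principle, we use the following known results; see also the book \cite{LeB}.

\begin{thm}\label{tools}
Let $u\in C^3(\ov\Omega)$ be convex, with $\Lambda^{-1}\le\det D^2u\le\Lambda$ in $\Omega$ and $u=\varphi$ on $\p\Omega$.
\begin{enumerate}
\item[(a)] {\rm(Caffarelli \cite{Caf})} On compact subsets of $\Omega$, the function $u$ has a modulus of strict convexity and a $C^{1,\gamma}$ bound that depend only on the data. An interior H\"older bound for $\det D^2u$ gives an interior $C^2$ bound for $u$.
\item[(b)] {\rm(Caffarelli--Guti\'errez \cite{CG})} There are $\tau,\gamma\in(0,1)$, depending only on $n$ and $\Lambda$, such that $\osc_{S_{\tau h}}g\le\gamma\osc_{S_h}g$ whenever $U^{ij}g_{ij}=0$ in a compactly contained section $S_h$. This holds for any convex $C^3$ potential with these determinant bounds on $S_h$.
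\item[(c)] {\rm(\cite{Le13,TW08,Sa}; see the proof of \cite[Theorem 4.1]{Le20})} Suppose that $u\in W^{4,q}(\Omega)$, that $w=(\det D^2u)^{\theta-1}$ equals $\psi$ on $\p\Omega$, and that $|U^{ij}w_{ij}|\le\Lambda$. Then $\|u\|_{W^{4,q}(\Omega)}$ is bounded in terms of the data.
\end{enumerate}
\end{thm}

For a uniformly convex $u\in C^3(\ov\Omega)$ we write
$$d=\det D^2u,\quad\ell=\log d,\quad\la\nabla g,\nabla h\ra=u^{ij}g_ih_j,\quad Lg=u^{ij}g_{ij}.$$
Thus $|\nabla g|$ is measured with $(u^{ij})$, while $|Dg|$ is Euclidean.

The next lemma combines the sliding method (compare \cite{Cab}) with the truncation argument of \cite{BCLS}. It needs no upper bound on $d$ outside $D$.

\begin{lem}[Sobolev inequality near the minimum of the determinant]\label{Sob}
Let $n\ge3$ and $r=2n/(n-2)$. Suppose that $d\ge d_0>0$ in $\Omega$ and that $d\le\Lambda d_0$ in an open set $D\subset\Omega$. Then every Lipschitz function $g$ with compact support in $D$ satisfies
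$$\|g\|_{L^r}^2\le C(n,\Lambda)\,d_0^{1/n}\int|\nabla g|^2\,dx.$$
\end{lem}

\begin{proof}
{\it Step 1.} Let $O\subset\subset D$ be a smooth open set, and solve $L\omega=-1$ in $O$, $\omega=0$ on $\p O$. Write $\max\omega=\omega(x_0)=2h$. We claim that
\begin{equation}\label{torsion}
h\le Cd_0^{1/n}|O|^{2/n}.
\end{equation}
Subtract from $u$ its tangent plane at $x_0$. Set
$$S=\{x\in\Omega:u<h\},\qquad S^\circ=\{y:y\cdot(x-x_0)\le1\text{ on }S\}.$$
By John's lemma $|S||S^\circ|\ge c$. Comparison with a quadratic polynomial on the John ellipsoid of $S$ gives $|S|\le Ch^{n/2}d_0^{-1/2}$.

If $y\in hS^\circ$, convexity gives $y\cdot(x-x_0)-u(x)\le h$ on $\Omega$. Hence the maximum of $\omega-u+y\cdot(x-x_0)$ over $\ov O$ is attained in $O$. At that point $y=D(u-\omega)$ and $D^2(u-\omega)\ge0$. Since $L(u-\omega)=n+1$, we also have $\det D^2(u-\omega)\le(1+1/n)^nd$ there. The area formula gives $h^n|S^\circ|\le Cd_0|O|$, and \eqref{torsion} follows.

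{\it Step 2.} If $g$ is supported in $O$, the divergence-free property of $U$ gives
$$\int\frac{g^2d}{\omega}=\int U^{ij}\Big(\frac{g^2}{\omega}\Big)_i\omega_j\le\int U^{ij}g_ig_j.$$
Letting $O$ shrink to $\operatorname{supp}g$, we obtain
\begin{equation}\label{FK}
\int g^2\le Cd_0^{1/n}|\operatorname{supp}g|^{2/n}\int|\nabla g|^2.
\end{equation}
For $i\in\mathbb Z$ let $g^{(i)}=\min\{(|g|-2^i)_+,2^i\}$ and $m_i=|\{|g|\ge2^i\}|$. The sum $\Sigma=\sum2^{ri}m_i$ is comparable to $\|g\|_{L^r}^r$. Since $r-2=2r/n$, inequality \eqref{FK} for $g^{(i)}$ gives
$$2^{r(i+1)}m_{i+1}\le Cd_0^{1/n}(2^{ri}m_i)^{2/n}\int|\nabla g^{(i)}|^2\le Cd_0^{1/n}\Sigma^{2/n}\int|\nabla g^{(i)}|^2.$$
Summing over $i$ proves the lemma.
\end{proof}

\section{A priori estimates}\label{S4}
\begin{thm}\label{AP}
Let $(n,\theta)$ be admissible and $q>n$. Let $u\in W^{4,q}(\Omega)$ be uniformly convex and $w=(\det D^2u)^{\theta-1}$, with $u=\varphi$ and $w=\psi$ on $\p\Omega$. Suppose that $|u|\le K$ and that $f:=U^{ij}w_{ij}$ satisfies
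\begin{equation}\label{fb}
-K(1+\chi_{\Omega_0}\Delta u)\le f\le K.
\end{equation}
Then $C^{-1}\le\det D^2u\le C$ and $\|u\|_{W^{4,q}(\Omega)}\le C$. Here $C$ depends only on $n,\theta,q,K,\Omega,\Omega_0$, $\|\varphi\|_{C^{3,1}}$, $\|\psi\|_{C^{1,1}}$ and $\inf_{\p\Omega}\psi$.
\end{thm}

In this section $u$ is as in the theorem, and $c,C$ denote positive constants with the same dependence. Put $v=d^\theta$ and
$$\cL g=\p_i(u^{ij}g_j)=Lg-\la\nabla\ell,\nabla g\ra.$$
In the variable $y=Du(x)$, this operator is $(u^*)^{ij}\p_{y_i}\p_{y_j}$, where $u^*$ is the Legendre transform of $u$. The equation can be written as
\begin{equation}\label{eql}
L\ell=(1-\theta)|\nabla\ell|^2-\frac{f}{(1-\theta)v},\qquad\text{or}\qquad\cL\,G(d)=-\frac f{1-\theta}.
\end{equation}
In particular $\cL v\le K(1+\Delta u)$. For $x_0\in\Omega$ let
$$H(x)=u(x_0)-u(x)-Du(x)\cdot(x_0-x)\ge0.$$
For any fixed vector $y_0$, direct differentiation gives
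\begin{equation}\label{ids}
\cL H=n,\qquad\cL|Du-y_0|^2=2\Delta u.
\end{equation}

We begin with the bounds that follow from the maximum principle alone, by arguments like those in \cite{Le20,KLWZ}.

\begin{lem}\label{upper}
We have $d\le C$ and $|Du|\le C$ in $\Omega$. If $n=2$ or $\theta=0$, then also $d\ge c$.
\end{lem}

\begin{proof}
On $\{w<1\}$ we have $v\ge1$, so $L(\log w-Ku)\le f/v-nK<0$. The minimum principle on this set gives $w\ge c$, that is, $d\le C$. Then $u\ge\varphi+C\rho$ by comparison. With convexity, this bounds $Du$ on $\p\Omega$ and hence in $\Omega$.

If $n=2$, then $U^{ij}(w+K|x|^2/2)_{ij}\ge-K$. The ABP estimate gives $\max w\le C+C(\max w)^{1/(2-2\theta)}$, so $w\le C$.

If $\theta=0$, let $A=a|x|^2/2$, with $a>0$ so small that $|\nabla A|^2\le\frac a2\tr(u^{ij})$. For $Z=\ell-K|Du|^2/2-A$, \eqref{eql} and \eqref{ids} give
$$\cL Z-\la\nabla Z,\nabla A\ra\le K+KDu\cdot DA-\tfrac a2\tr(u^{ij})\le C-cd^{-1/n}.$$
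The right hand side is negative where $Z$ is sufficiently negative. Thus $Z\ge-C$.
\end{proof}

From now until the end of Lemma \ref{lower}, we assume that $n\ge3$ and $\theta>0$. We write
$$k=\min_{\ov\Omega}v,\qquad E_\tau=\{v<\tau\}.$$
Since $v\ge c$ on $\p\Omega$, we have $E_{4k}\subset\subset\Omega$ when $k$ is small. A \emph{cutoff} is a function $\eta=a-u$, where $a$ is affine, $|Da|\le C$, and $a\le u$ on $\p\Omega$.

\begin{lem}\label{depth}
If $k$ is small, then $E_{2k}$ is covered by at most $C$ sets of the form $\{\eta\ge c\}$, where $\eta$ is a cutoff.
\end{lem}

\begin{proof}
{\it Step 1: $\dist(E_{2k},\p\Omega)\ge c$.} Let $M=\max w=k^{1-1/\theta}$ and $r_0=\dist(\Omega_0,\p\Omega)$. For $x_*\in\p\Omega$, apply the ABP estimate to $w-M\nu(x_*)\cdot(x_*-x)/r_0$ in $\Omega\setminus\ov{\Omega_0}$, where $f\ge-K$. Since $\det U\ge M^{-(n-1)/(1-\theta)}$, we get
$$w(x)\le C+CM^{\frac{n-1}{n(1-\theta)}}+M\dist(x,\p\Omega)/r_0\quad\text{in }\Omega.$$
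The exponent is less than $1$, and $w\ge cM$ on $E_{2k}$. The claim follows when $M$ is large.

{\it Step 2: the convex envelope.} Fix $x_0\in E_{2k}$. Among the affine functions below $\varphi$ on $\p\Omega$, let $a$ be one with the largest value at $x_0$. Put $y_0=Da$ and $\sigma=a(x_0)-u(x_0)\ge0$. Step 1 gives $|y_0|\le C$. We claim that
\begin{equation}\label{dual}
|Du(x)-y_0|^2\le C_1(H(x)+\sigma)\quad\text{for all }x\in\ov\Omega.
\end{equation}
This is a dual form of the interior $C^{1,1}$ bound for convex envelopes; compare \cite{TU}.

The point $x_0$ is a convex combination of at most $n+1$ boundary points at which $a=\varphi$. Let $x_*$ be one of them with weight at least $1/(n+1)$. Let $b$ be the tangent plane of $u$ at $x$, minus $a$. Then $Db=Du(x)-y_0$ and $b(x_0)=-e$, where $e=H(x)+\sigma\le C$. Since $b\le0$ at all these boundary points, $-(n+1)e\le b(x_*)\le0$.

On $\p\Omega$, the functions $\varphi-a$ and $\varphi-a-b$ are nonnegative and bounded in $C^2$. At $x_*$ the first vanishes and the second is at most $Ce$. So the tangential part of $Db$ at $x_*$ is at most $C\sqrt e$. The same bound for the normal part follows from $|b(x_0)-b(x_*)|\le Ce$ and $\nu(x_*)\cdot(x_*-x_0)\ge c$. This proves \eqref{dual}.

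{\it Step 3: $\sigma\ge c$.} Let $A=a_0|x-x_0|^2/2$, with $a_0>0$ so small that $\theta^{-1}|\nabla A|^2\le\frac{a_0}2\tr(u^{ij})$. For $V=ve^{-A}$ we have $\theta V\nabla\ell=\nabla V+V\nabla A$. Hence
$$\cL V=e^{-A}\cL v+(\theta^{-1}-2)\la\nabla V,\nabla A\ra+V\big((\theta^{-1}-1)|\nabla A|^2-a_0\tr(u^{ij})\big).$$
Let $B=C_1(H+\sigma)-|Du-y_0|^2$, which is nonnegative by \eqref{dual}. Then $\cL B=nC_1-2\Delta u$, and
$$\la\nabla B,\nabla A\ra=\big(C_1(x-x_0)-2(Du-y_0)\big)\cdot DA$$
is bounded. Therefore $Z=V+KB$ satisfies
$$\cL Z-(\theta^{-1}-2)\la\nabla Z,\nabla A\ra\le C-cV\tr(u^{ij})\le C-cv^{1-\frac1{n\theta}}.$$
We have $Z\ge cv$ and $n\theta<1$. So for a small $c_1>0$, the right hand side is negative on $\{Z<c_1\}$, and $Z\ge c_1$ on $\p\Omega$. The minimum principle gives $Z\ge c_1$ in $\Omega$. At $x_0$ this yields $2k+KC_1\sigma\ge c_1$, so $\sigma\ge c$ when $k$ is small.

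The cutoff $\eta=a-u$ is $C$-Lipschitz, so $\eta\ge c/2$ on a ball of fixed radius about $x_0$. A bounded number of such balls covers $E_{2k}$.
\end{proof}

Next we choose the exponents for the integral estimate. Put $m=n-1$.

\begin{lem}\label{expo}
There are $P\ge1$, $Q>\theta$ and $\lambda>0$ such that
\begin{gather}
P>\frac{n-2}2,\qquad Q+\theta P<\frac{P+1}n,\label{C0}\\
(\lambda P+Q-1)^2<4\lambda(P+1)(Q-\theta),\label{C1}\\
\Big(\lambda P+Q-P-\frac2m\Big)^2<4\Big(P+\frac1m\Big)\Big(\frac1m-Q+\lambda(Q-\theta)\Big).\label{C2}
\end{gather}
\end{lem}

\begin{proof}
For $n=3,4$, take $P=1$, $\lambda=1-\theta$ and $Q=\theta+\tau$, with $\tau>0$ small. Then \eqref{C1} reads $\tau^2<8(1-\theta)\tau$. At $\tau=0$, both \eqref{C2} and the second inequality in \eqref{C0} are equivalent to $\theta<1/n$. When $n=4$, we then increase $P$ slightly.

For $5\le n\le10$, the inequalities only improve as $\theta$ decreases, so we may take $\theta=\theta_n$. Let $P=(n-2)/2$ and $Q=1/2-\theta P$, which give equalities in \eqref{C0}. The table verifies \eqref{C1} and \eqref{C2}, with left sides rounded up and right sides rounded down.
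$$\begin{array}{c|cccc|cc}
n&\theta_n&P&Q&\lambda&\eqref{C1}&\eqref{C2}\\\hline
5&0.19&1.5&0.215&0.82&0.199<0.205&0.309<0.388\\
6&0.14&2&0.22&0.80&0.673<0.768&0.337<0.387\\
7&0.10&2.5&0.25&0.82&1.690<1.722&0.285<0.423\\
8&0.06&3&0.32&0.85&3.497<3.536&0.173<0.551\\
9&0.03&3.5&0.395&0.84&5.453<5.518&0.173<0.530\\
10&0.005&4&0.48&0.83&7.840<7.885&0.179<0.417
\end{array}$$
Since $\theta<1/n$, a slight increase of $P$ makes both inequalities in \eqref{C0} strict.
\end{proof}

\begin{lem}[Integral estimate]\label{Pog}
There is $\beta\ge P+3$ such that, for every cutoff $\eta$, the weight $W=u_{11}^Pd^Q\eta_+^\beta$ satisfies
$$\int_{\{\eta>0\}}W\big(|\nabla\log W|^2+|\nabla\ell|^2\big)\,dx\le C.$$
The same holds with $u_{11}$ replaced by any other diagonal entry of $D^2u$.
\end{lem}

\begin{proof}
All integrals are over $\{\eta>0\}$, and $\eta=0$ on the boundary of this set. Put
$$\xi=\log u_{11},\qquad\zeta=\beta\log\eta,\qquad X=\log W-\ell=P\xi+(Q-1)\ell+\zeta,$$
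and let $\cE=\int W(|\nabla\xi|^2+|\nabla\ell|^2+|\nabla\zeta|^2)$. It suffices to bound $\cE$. Since $\p_iu^{ij}=-u^{ij}\ell_i$, we have
\begin{equation}\label{ibp}
\int W\,Lg=-\int W\la\nabla X,\nabla g\ra.
\end{equation}

{\it Step 1: three integral relations.} At each point, choose a frame that is orthonormal for $D^2u$ and whose first vector is $e=e_1/\sqrt{u_{11}}$. Write $g_e$ for the first component of $\nabla g$ and $\nabla'g$ for the remaining $m$ components. Let $T$ be the matrix of $D^2u_1/\sqrt{u_{11}}$ in this frame. Its first row is $\nabla\xi$ and its trace is $\ell_e$. Hence
$$|T|^2\ge\xi_e^2+2|\nabla'\xi|^2+(\ell_e-\xi_e)^2/m.$$
Differentiating $\ell=\log\det D^2u$ twice gives, almost everywhere,
$$L\xi=\frac{\ell_{11}}{u_{11}}+|T|^2-|\nabla\xi|^2\ge\frac{\ell_{11}}{u_{11}}+|\nabla'\xi|^2+\frac{(\ell_e-\xi_e)^2}m.$$
Multiply by $W$, use \eqref{ibp}, and integrate the term $W\ell_{11}/u_{11}$ by parts in $x_1$. We obtain
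\begin{equation}\label{I1}
\int W\Big[\la\nabla X,\nabla\xi\ra+|\nabla'\xi|^2+\frac{(\ell_e-\xi_e)^2}m-(X_e+\ell_e-\xi_e)\ell_e\Big]\le0.
\end{equation}
Similarly, \eqref{eql} with $f\le K$, and the identity $L\zeta=-n\beta/\eta-|\nabla\zeta|^2/\beta$, give
\begin{gather}
\int W\big[\la\nabla X,\nabla\ell\ra+(1-\theta)|\nabla\ell|^2\big]\le C\int\frac Wv,\label{I2}\\
\int W\big[\la\nabla X,\nabla\zeta\ra-\beta^{-1}|\nabla\zeta|^2\big]=n\beta\int\frac W\eta.\label{I3}
\end{gather}

{\it Step 2: positivity.} Form $\eqref{I1}+\lambda\eqref{I2}+\mu\eqref{I3}$, with $\mu>0$ to be chosen. The integrand on the left is $W$ times a sum of $n$ quadratic forms, one for each frame direction. To describe them, we let the letters $\xi,\ell,\zeta,X$ stand for the corresponding components of the gradients.

In each of the last $m$ directions, the form is $q'-\mu\zeta^2/\beta$, where
\begin{align*}
q'&=X(\xi+\lambda\ell+\mu\zeta)+\xi^2+\lambda(1-\theta)\ell^2\\
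&=\mu X^2+X\big[(1-\mu P)\xi+(\lambda+\mu(1-Q))\ell\big]+\xi^2+\lambda(1-\theta)\ell^2.
\end{align*}
The form $q'$ is positive definite exactly when
$$(1-\mu P)^2+\frac{(\lambda+\mu(1-Q))^2}{\lambda(1-\theta)}-4\mu<0.$$
This quadratic polynomial in $\mu$ has positive leading and constant coefficients. Its linear coefficient is negative because $Q>\theta$. Its discriminant is
$$\frac4{\lambda(1-\theta)}\big[4\lambda(P+1)(Q-\theta)-(\lambda P+Q-1)^2\big],$$
which is positive by \eqref{C1}. So some $\mu>0$ makes $q'$ positive definite. Fix it, and then fix $\beta\ge P+3$ so large that $q'-\mu\zeta^2/\beta$ is positive definite.

In the direction $e$, the restriction of the form to $\zeta=0$ is
$$\Big(P+\frac1m\Big)\xi^2+\Big(\lambda P+Q-P-\frac2m\Big)\xi\ell+\Big(\frac1m-Q+\lambda(Q-\theta)\Big)\ell^2.$$
This is positive definite by \eqref{C2}. The full form is therefore at least $c(\xi^2+\ell^2+\zeta^2)-C\zeta^2$. Since $\zeta_e^2=\beta^2\eta_1^2/(\eta^2u_{11})$ and $|D\eta|\le C$, we conclude that
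\begin{equation}\label{cacc}
\cE\le C\int W\Big(\frac1v+\frac1\eta+\frac1{\eta^2u_{11}}\Big).
\end{equation}

{\it Step 3: absorption.} By \eqref{ibp} with $g=|x|^2/2$, and by one integration by parts in $x_1$,
$$\int W\tr(u^{ij})\le C\Big(\cE\int W\tr(u^{ij})\Big)^{1/2},\qquad\int Wu_{11}=-\int u_1W_1\le C\Big(\cE\int Wu_{11}\Big)^{1/2}.$$
Hence $\int W(d^{-1/n}+u_{11})\le C\cE$. Let $\tau>0$. Since $\theta<1/n$ and $\eta\le C$, we have $v^{-1}\le\tau d^{-1/n}+C_\tau/\eta$. Since $P\ge1$, Young's inequality gives
$$\frac1\eta+\frac1{\eta^2u_{11}}\le\tau u_{11}+C_\tau\,u_{11}^{-P}\eta^{-P-1}.$$
Use these two inequalities in \eqref{cacc}, one after the other, each with a sufficiently small $\tau$. The result is $\cE\le C\int d^Q\eta^{\beta-P-1}$, which is bounded by Lemma \ref{upper}.
\end{proof}

\begin{lem}\label{lower}
We have $d\ge c$ in $\Omega$.
\end{lem}

\begin{proof}
We may assume that $k$ is small. Lemma \ref{Sob} applies with $D=E_{4k}$, $d_0=k^{1/\theta}$ and $\Lambda=4^{1/\theta}$. Let $\chi$ be a smooth function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $g=W^{1/2}\chi(v/k)$, Lemma \ref{Pog} gives $\int|\nabla g|^2\le C$. Hence $\|g^2\|_{L^{n/(n-2)}}\le Cd_0^{1/n}$.

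On $E_{2k}\cap\{\eta\ge c\}$ we have $g^2\ge cu_{11}^Pd_0^Q$. Summing over the coordinate directions and the cutoffs of Lemma \ref{depth}, we get
\begin{equation}\label{Lp}
\|\Delta u\|_{L^{p_0}(E_{2k})}\le Cd_0^{(1/n-Q)/P},\qquad p_0=\frac{nP}{n-2}>\frac n2.
\end{equation}

For $k<\tau\le2k$, test $\cL v\le K(1+\Delta u)$ with $g=(\tau-v)_+$. Lemma \ref{Sob} and H\"older's inequality give
$$\|g\|_{L^r}^2\le Cd_0^{1/n}\int(1+\Delta u)g\le CB\|g\|_{L^r}|E_\tau|^{1-\frac1{p_0}-\frac1r},\qquad B=d_0^{1/n}\|1+\Delta u\|_{L^{p_0}(E_{2k})}.$$
Thus, for $\tau'<\tau$,
$$|E_{\tau'}|\le\Big(\frac{CB}{\tau-\tau'}\Big)^r|E_\tau|^\gamma,\qquad\gamma=r\Big(1-\frac1{p_0}-\frac1r\Big)>1.$$
If $k>CB$ with $C$ large, the De Giorgi--Stampacchia iteration gives $|E_\tau|=0$ for some $\tau>k$. This is impossible because $k=\min v$. So $k\le CB$, and \eqref{Lp} yields
$$d_0^\theta\le Cd_0^{1/n}+Cd_0^{1/n+(1/n-Q)/P}.$$
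Both exponents on the right exceed $\theta$, the second by \eqref{C0}. Hence $d_0\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AP}]
Lemmas \ref{upper} and \ref{lower} give $c\le d\le C$. Fix a neighborhood $\Omega'\subset\subset\Omega$ of $\ov{\Omega_0}$, let $x_0\in\Omega'$, and set $T_h=\{H<h\}$. By Theorem \ref{tools}(a), for $h\le c$ we have
$$B_{ch}(x_0)\subset T_h\subset\subset\Omega,\qquad b:=H+|Du-Du(x_0)|^2\le Ch^{\gamma_1}\quad\text{in }T_h,$$
for some $\gamma_1>0$. The sets $Du(T_h)$ are the sections of $u^*$ at $Du(x_0)$, and $\det D^2u^*=1/d$.

Let $g$ solve $\cL g=0$ in $T_h$ with boundary values $G(d)$. By \eqref{eql}, \eqref{ids} and \eqref{fb}, we have $|\cL G(d)|\le C\cL b$. Hence $|G(d)-g|\le Ch^{\gamma_1}$ in $T_h$. Theorem \ref{tools}(b), applied to $u^*$, gives
$$\osc_{T_{\tau h}}G(d)\le\gamma\osc_{T_h}G(d)+Ch^{\gamma_1}.$$
Iterating, we find that $d$ has a H\"older bound in $\Omega'$. By Theorem \ref{tools}(a), $D^2u$ is then bounded on $\Omega_0$. So $|f|\le C$ by \eqref{fb}, and Theorem \ref{tools}(c) completes the proof.
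\end{proof}

\section{Proofs of the main theorems}\label{S5}
We first record some facts about a convex function $u\in C^1(\ov\Omega)$ with $u=\varphi$ on $\p\Omega$. Write $\|u\|=\|u\|_{L^\infty(\Omega)}$. We have $u\le C$, $u_\nu\ge-C$, and
\begin{equation}\label{conv}
\|Du\|_{L^\infty(\Omega_0)}\le C(1+\|u\|),\quad\|u\|\le C\big(1+\min_{\p\Omega}u_\nu^+\big),\quad\|u\|\le C_2\big(1+\|u-\varphi\|_{L^2(\Omega\setminus\Omega_0)}\big).
\end{equation}
The first two bounds follow from tangent planes. The third follows by comparing $u$ with the cone whose vertex is at its minimum.

If $u\in C^2$ near $\p\Omega$ and $\mathrm{II}$ is the second fundamental form, then
\begin{equation}\label{Unn}
U^{\nu\nu}:=U^{ij}\nu_i\nu_j=\det\big(D^2_{\rm tan}\varphi+(u-\varphi)_\nu\mathrm{II}\big)\quad\text{on }\p\Omega.
\end{equation}
The map $M\mapsto G(\det M)$ is concave on positive definite matrices, because $t\mapsto G(t^n)$ is increasing and strictly concave. Its derivative at $D^2u$ is $wU$.

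The following energy inequality is a variant of the one in \cite[Lemma 4.2]{Le20}.

\begin{lem}\label{energy}
Let $u\in W^{4,q}(\Omega)$ be uniformly convex, with $u=\varphi$ and $w=\psi$ on $\p\Omega$, and let $f=U^{ij}w_{ij}$. Let $\tilde u$ be convex, of class $C^2$ near $\p\Omega$, and equal to $\varphi$ on $\p\Omega$. Suppose that $D^2\tilde u\ge\sigma I_n$ as measures, where $0<\sigma\le1$. Then
$$c\int_{\p\Omega}(u_\nu^+)^n+\int_\Omega f(u-\tilde u)\le C(1+|\log\sigma|),$$
where $c,C$ depend only on $n,\theta,\Omega,\varphi$, the bounds for $\psi$, and $\max|\tilde u_\nu|$.
\end{lem}

\begin{proof}
Concavity gives $G(\sigma^n)-G(d)\le wU^{ij}(\tilde u-u)_{ij}$ as measures. Integrating by parts twice, we get
$$\int_{\p\Omega}\psi U^{\nu\nu}(u-\tilde u)_\nu+\int_\Omega f(u-\tilde u)\le\int_\Omega G(d)-|\Omega|G(\sigma^n).$$
By \eqref{Unn}, the boundary integrand is at least $c(u_\nu^+)^n-C$. Moreover $G(\sigma^n)\ge n\log\sigma$ and $G(d)\le C(1+\Delta u)$. The term $\int_\Omega\Delta u=\int_{\p\Omega}u_\nu$ is absorbed on the left.
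\end{proof}

We also use the following consequence of the convexity of $F$ and integration by parts:
\begin{equation}\label{inner}
\int_{\Omega_0}\cF[u](u-\tilde u)\ge J(u)-J(\tilde u)-\int_{\p\Omega_0}(u-\tilde u)\,F_p(x,u,Du)\cdot\nu_0.
\end{equation}
Since $F$ lies above its tangent plane at $(z,p)=0$, we have $J(u)\ge-C(1+\|u\|)$.

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Step 1: existence.} Let $f[u]$ be $\e^{-1}$ times the right hand side of the first equation in \eqref{SBV}. For $t\in[0,1]$, consider the problem
\begin{equation}\label{homotopy}
U^{ij}w_{ij}=tf[u],\quad w=d^{\theta-1}\quad\text{in }\Omega,\qquad u=\varphi,\quad w=t\psi+1-t\quad\text{on }\p\Omega.
\end{equation}
Apply Lemma \ref{energy} with $\tilde u=\varphi+C\rho$, and note that $(u-\varphi)(u-\tilde u)\ge-C$. With \eqref{conv}, \eqref{inner} and \eqref{growth}, this gives $\|u\|^n\le C(1+\|u\|)^{\kappa+1}$. Hence $\|u\|\le C$, and $Du$ is bounded on $\Omega_0$. Since $F_{pp}\ge0$, condition \eqref{fb} holds uniformly in $t$. Theorem \ref{AP} therefore bounds all solutions of \eqref{homotopy}.

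We conclude by degree theory, as in \cite{Le20}. Fix $0<\alpha<1-n/q$. Given a positive $w\in C^\alpha(\ov\Omega)$, solve $\det D^2u=w^{1/(\theta-1)}$ with $u=\varphi$ on $\p\Omega$. The convex solution belongs to $C^{2,\alpha}(\ov\Omega)$ by \cite{TW08}. Let $w_t\in W^{2,q}(\Omega)$ solve the linear equation in \eqref{homotopy} with its boundary condition. The maps $w\mapsto w_t$ form a compact homotopy, with $w_0\equiv1$, and their fixed points give solutions of \eqref{homotopy}. For large $R$, no fixed point lies on the boundary of $\{w>1/R,\ \|w\|_{C^\alpha}<R\}$. So there is a solution for $t=1$. Its right hand side is bounded, so it belongs to $W^{4,q}(\Omega)$ for all $q<\infty$.

{\it Step 2: uniqueness.} We follow \cite[Lemma 4.5]{Le20}. Let $u,\hat u$ be two solutions. By concavity,
\begin{equation}\label{mono}
(\hat w\hat U^{ij}-wU^{ij})(\hat u-u)_{ij}\le0,\quad\text{with equality only where }\hat d=d.
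\end{equation}
The integral of the left hand side equals
\begin{equation}\label{mono2}
\int_\Omega(f[\hat u]-f[u])(\hat u-u)+\int_{\p\Omega}\psi(\hat U^{\nu\nu}-U^{\nu\nu})(\hat u-u)_\nu.
\end{equation}
The second term is nonnegative by \eqref{Unn}. If $F_p=0$ on $\p\Omega_0$, the first is nonnegative by integration by parts and the convexity of $F$. Thus $\hat d=d$, and so $\hat u=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ solve \eqref{SBV} with $\delta=\e<1$ and with $F$ replaced by $sF$, where $0\le s\le1$. Given $\bar u\in\bar S[\varphi,\Omega_0]$, apply Lemma \ref{energy} with $\tilde u=\bar u+\e\rho$ and $\sigma=\e$. After multiplication by $\e$, it gives
\begin{equation}\label{key}
s\int_{\Omega_0}\cF[u](u-\tilde u)+\frac1{2\e}\int_{\Omega\setminus\Omega_0}(u-\varphi)^2\le C\e(1+|\log\e|).
\end{equation}

(i) Let $R_0=2C_2$, with $C_2$ as in \eqref{conv}. Choose a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,R_0]$ and to $0$ on $[2R_0,\infty)$. Replace $\cF[u]$ in \eqref{SBV} by $\chi(\|u\|)\cF[u]$. By \eqref{inner}, for $\tilde u$ bounded in $C^1(\ov{\Omega_0})$,
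\begin{equation}\label{trunc}
\chi(\|u\|)\int_{\Omega_0}\cF[u](u-\tilde u)\ge-C,
\end{equation}
with $C$ independent of $u$ and $\e$. Thus Step 1 of the previous proof applies without \eqref{growth}, and the truncated problem has a solution $u_\e$.

Now use \eqref{key} with $s=\chi(\|u_\e\|)$ and $\bar u=\varphi$. Together with \eqref{trunc}, it gives $\int_{\Omega\setminus\Omega_0}(u_\e-\varphi)^2\le C\e$. For small $\e$, \eqref{conv} then gives $\|u_\e\|\le R_0$. So the truncation is inactive and $u_\e$ solves \eqref{SBV}.

If \eqref{growth} holds with $\kappa=1$, then for any solution the first term of \eqref{key} is at least $-C(1+\|u\|^2)$. By \eqref{conv}, this is absorbed by the second term when $\e$ is small. Again $\|u\|\le R_0$.

(ii) A subsequence converges locally uniformly to a convex function $u$, and the gradients converge boundedly and almost everywhere in $\Omega_0$. By \eqref{inner} and \eqref{key}, we have $u=\varphi$ on $\Omega\setminus\Omega_0$. For any $\bar u\in\bar S[\varphi,\Omega_0]$, the same two inequalities give
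$$J(u_\e)-J(\bar u+\e\rho)\le C\|u_\e-\varphi-\e\rho\|_{L^\infty(\p\Omega_0)}+C\e(1+|\log\e|).$$
The right hand side tends to $0$, so $J(u)\le J(\bar u)$. The last assertion follows from compactness.
\end{proof}

We turn to Theorem \ref{T3}. Write $x=(x_1,x')$, $t=x_1$ and $s=|x'|^2/2$. Consider $u(x)=\Phi(t,s)$, where $D^2\Phi>0$ and $\Phi_s>0$. Then $D^2u>0$ and
$$d=\Phi_s^{n-2}Y,\qquad Y=\Phi_{tt}\Phi_s+2s\det D^2\Phi.$$
For a function $g(t,s)$ we have $Lg=L_0g+(n-2)g_s/\Phi_s$, where
\begin{align*}
YL_0g&=(\Phi_s+2s\Phi_{ss})g_{tt}-4s\Phi_{ts}g_{ts}+\Phi_{tt}(g_s+2sg_{ss}),\\
Y|\nabla g|^2&=(\Phi_s+2s\Phi_{ss})g_t^2-4s\Phi_{ts}g_tg_s+2s\Phi_{tt}g_s^2.
\end{align*}
Substituting $\ell=(n-2)\log\Phi_s+\log Y$, we find that
\begin{equation}\label{poly}
L\ell-|\nabla\ell|^2=(n-2)^2T_2+(n-2)T_1+T_0,\qquad T_2=\frac{\Phi_{ss}-|\nabla\Phi_s|^2}{\Phi_s^2}=\frac{\det D^2\Phi}{\Phi_sY}>0.
\end{equation}
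The $T_i$ do not depend on $n$. They are continuous functions of $s$ and of the derivatives of $\Phi$ up to order four. Their ratios are unchanged if we dilate $t$, $s$ or $\Phi$, or add a linear function of $t$ to $\Phi$, since these operations induce affine changes of $u$.

\begin{lem}\label{profile}
Let $N\ge4$. There are $\alpha_N,C_N>0$ such that, for $0<\alpha\le\alpha_N$ and $a=1-\alpha$, there is a smooth function $\Phi>0$ on $\{s\ge0\}\setminus\{(0,0)\}$, even in $t$, with
$$\Phi(h^at,h^{a/N}s)=h\Phi(t,s),\qquad D^2\Phi>0,\qquad\Phi_s>0,\qquad|T_1|+|T_0|\le C_NT_2.$$
\end{lem}

\begin{proof}
For $0\le\omega\le1$, let
$$V_\omega=\frac{s^{2N}}{2t}+\omega t\log t+c_1\omega^{1-\frac1N}s^2t^{1-\frac2N}+c_2\omega^{1-\frac1{2N}}s\,t^{1-\frac1N}.$$
Consider its Hessian in $(t,s)$ at $t=1$, on the compact set $\Sigma=\{(s,\omega)\in[0,1]^2:\max(s,\omega)=1\}$. When $c_1=c_2=0$, it is positive definite for $s>0$. At $(s,\omega)=(0,1)$ it equals $\operatorname{diag}(1,0)$, while the Hessian of $s^2t^{1-2/N}$ there is $\operatorname{diag}(0,2)$. So we can fix a small $c_1>0$, and then a small $c_2>0$, such that $D^2V_\omega>0$ on $\Sigma$. Also $\p_sV_\omega>0$ on $\Sigma$.

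With $R=t^2+s^{2N}$, define
$$\Phi=R^{\frac1{2a}}\Big(1+c_1\alpha^{1-\frac1N}s^2R^{-\frac1N}+c_2\alpha^{1-\frac1{2N}}sR^{-\frac1{2N}}\Big).$$
This function has the required homogeneity. If the lemma were false, there would be $\alpha_i\to0$ and points $(t_i,s_i)$, with $R=1$ and $t_i\ge0$, at which one of the three inequalities fails with $C_N=i$. We pass to a subsequence and distinguish two cases.

Suppose that $s_i\to s_\infty>0$. Near the limit point, the functions $\Phi$ converge in $C^4$ to $\sqrt{t^2+s^{2N}}$. For $s>0$ this function has positive definite Hessian and positive $s$-derivative. So the three inequalities hold for large $i$, a contradiction.

Suppose that $s_i\to0$. Let $r_i=\max\{s_i,\alpha_i^{1/(2N)}\}$. We may assume that $(s_i/r_i,\alpha_i/r_i^{2N})$ converges to some $(s_\infty,\omega)\in\Sigma$. Taylor expansion gives
$$r_i^{-2N}\big(\Phi(t,r_is)-t\big)\to V_\omega\quad\text{in }C^4_{\rm loc}(\{t>0\}),$$
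and $(t_i,s_i/r_i)\to(1,s_\infty)$. By the invariance noted above and the choice of $c_1,c_2$, we again have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $n_N>\max\{C_N+3,\,12N+1\}$. Let
$$\alpha=\min\{\alpha_N,\ n\theta/16,\ 1/(2N)\},\qquad a=1-\alpha,\qquad b=a/(2N),$$
and let $u_0(x)=\Phi(x_1,|x'|^2/2)$, with $\Phi$ given by Lemma \ref{profile}.

{\it Step 1: a degenerate local solution.} We measure degrees of homogeneity with respect to the dilations $(x_1,x')\mapsto(h^ax_1,h^bx')$. The function $u_0$ has degree $1$. It is convex and $C^1$ on $\R^n$, and it is smooth with positive definite Hessian away from $0$. Its Hessian determinant has degree
$$\gamma=n-2a-2(n-1)b\ge5n/8,$$
and so tends to $0$ at the origin.

Let $f_0=U_0^{ij}(w_0)_{ij}$. By \eqref{eql}, \eqref{poly} and Lemma \ref{profile}, away from $0$,
$$-f_0=(1-\theta)v\big(L\ell-(1-\theta)|\nabla\ell|^2\big)>0.$$
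The map $x\mapsto((u_0)_1(x),x')$ is a diffeomorphism of $\R^n\setminus\{0\}$. Indeed, for fixed $x'$, the derivative $(u_0)_1$ increases strictly in $x_1$ and, by homogeneity, runs from $-\infty$ to $\infty$. We can therefore define a positive smooth function $\Theta(p_1,x')$ away from the origin by
$$\Theta\big((u_0)_1(x),x'\big)=-f_0(x)/(u_0)_{11}(x).$$
Give $p_1$ the weight $\alpha$ and $x'$ the weight $b$. Then $\Theta$ has degree $\theta\gamma-2\alpha\ge n\theta/2$. Both weights are at most $1/(2N)$, and $k<Nn\theta$. So all derivatives of $\Theta$ of order at most $k$ have positive degree, and $\Theta\in C^k(\R^n)$.

Choose nonnegative functions $\chi_1\in C_c^\infty(B_1)$ and $\chi_2\in C_c^\infty(\R)$, each equal to $1$ near $0$. Set
$$F^1(x,p)=\chi_1(x)\int_0^{p_1}(p_1-\tau)\chi_2(\tau)\Theta(\tau,x')\,d\tau.$$
This function has the properties in (i) and (ii). Moreover, $f_0=-\Div F^1_p(x,Du_0)$ in a punctured neighborhood of $0$.

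{\it Step 2: the boundary value problem.} Let $\varphi=A(|x|^2-1/4)$, with $A$ so large that $\varphi>u_0+1$ for $3/4\le|x|\le3$. Let $u$ be a regularized maximum of $u_0$ and $\varphi$. It equals $u_0$ near $0$ and $\varphi$ for $|x|\ge3/4$. It is smooth with positive definite Hessian in $\ov{B_3}\setminus\{0\}$. Put
$$\psi=(2A)^{n(\theta-1)},\qquad g=U^{ij}w_{ij}+\Div F^1_p(x,Du).$$
Then $g$ vanishes near $0$ and belongs to $C_c^k(B_1)$. With $F=g(x)z+F^1(x,p)$, the function $u$ satisfies \eqref{SBV} away from the origin, for $\e=1$ and every $\delta>0$.

{\it Step 3: nonexistence.} Suppose that $\hat u$ is a solution. Multiply \eqref{mono} by $1-\chi_1(h^{-a}x_1,h^{-b}x')$, where we may take $\chi_1\le1$, and integrate by parts as in \eqref{mono2}. The additional terms, which contain derivatives of this factor, are supported on a set of measure $O(h^{a+(n-1)b})$.

On that set $wU^{ij}=O(h^{-1})$ by homogeneity. The quantities $\hat w\hat U^{ij}$, $\hat u-u$, $D(\hat u-u)$ and $F^1_p$ are bounded. The first and second derivatives of the factor are $O(h^{-2})$. Since $(n-1)b>3$, the additional terms tend to $0$ as $h\to0$.

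The remaining terms are nonnegative, as in the uniqueness proof. Hence equality holds in \eqref{mono}, and $\det D^2\hat u=\det D^2u$ away from $0$. But $\det D^2u$ tends to $0$ at the origin, while $\hat u$ is uniformly convex. This contradiction proves (iii).
\end{proof}

\end{document}
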